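\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\so}{\mathfrak{so}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Circle-invariant hypersymplectic structures]{Circle-Invariant Hypersymplectic Structures via Stokes' Theorem and Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three closed 2-forms on a 4-manifold make up a hypersymplectic structure if all their non-trivial linear combinations are non-degenerate. Fine, He and Yao showed that a compact 4-manifold carrying such a structure, preserved by an effective circle action, is a torus, and that a line segment of cohomologous hypersymplectic structures leads to a hyperk\"ahler triple. Their argument rests on Seiberg--Witten theory and the Atiyah--Hirzebruch vanishing theorem. We give a short proof by Stokes' theorem and averaging over a torus.
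\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected smooth 4-manifold without boundary. A triple $\underline\omega=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms on $X$ is \emph{hypersymplectic} if $a^i\omega_i$ is non-degenerate for each $a\in\R^3\setminus\{0\}$. (Repeated indices are summed from 1 to 3.) Since $\R^3\setminus\{0\}$ is connected, the volume forms $(a^i\omega_i)^2$ all define the same orientation, which we give to $X$. The triple is \emph{hyperk\"ahler} if $\omega_i\wedge\omega_j=2\delta_{ij}\mu$ for a volume form $\mu$; equivalently, the $\omega_i$ are, in some order, the K\"ahler forms of a hyperk\"ahler metric. The following problem originates with Donaldson \cite{Don06}, and appears in this form in \cite[Conjecture 1.1]{FY}.

\begin{conjecture}\label{conj}
If $\underline\omega$ is hypersymplectic and $\int_X\omega_i\wedge\omega_j=2\delta_{ij}$, then some path of hypersymplectic structures with constant cohomology classes joins $\underline\omega$ to a hyperk\"ahler triple.
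\end{conjecture}

Fine and Yao \cite{FY} proposed a geometric flow for this problem, and it is known to converge for certain $\T^3$-invariant data on $\T^4$ \cite{HWY,FHY1} and for data of K\"ahler type \cite{PS}. A recent preprint of OpenAI \cite{OAI} presents a proof of the whole conjecture, using positive currents, Seiberg--Witten theory in families, gluing and Yau's theorem. Its main theorem does not assert that the path is linear. In the presence of a circle symmetry this sharper conclusion is due to Fine, He and Yao \cite[Theorem 1.2]{FHY2}. The purpose of this article is to give an elementary proof of their result.

\begin{theorem}[Fine--He--Yao]\label{main}
Suppose that an effective smooth $S^1$-action on $X$ preserves a hypersymplectic structure $\underline\omega$ with $\int_X\omega_i\wedge\omega_j=2\delta_{ij}$. Then $X$ is diffeomorphic to $\T^4$, and there is a hyperk\"ahler triple $\underline{\omega}'$ with $[\omega_i']=[\omega_i]$ such that $(1-s)\underline\omega+s\underline\omega'$ is hypersymplectic for all $s\in[0,1]$.
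\end{theorem}

Let $v$ generate the action. We take from \cite{FHY2} the overall plan, including the linear path, and two observations. The first is that for a free action the closed 1-forms $\iota_v\omega_i$, considered earlier by Donaldson \cite{Don18}, make $X/S^1$ a 3-torus. The second is that at a fixed point the circle acts through $\mathrm{SU}(2)$. The three substantial steps are done differently.

\begin{enumerate}
\item To trivialize the bundle $X\to\T^3$, the proof in \cite{FHY2} uses the Betti number bounds for symplectic Calabi--Yau surfaces \cite{Li}, which come from Seiberg--Witten theory. Here the three equations $\diff\omega_i=0$ show directly that the three components of the curvature have mean zero.
\item The path in \cite{FHY2} is built from a normal form for $\underline\omega$, the associated metric and a computation of periods. Here $\omega_i'$ is the average of $\omega_i$ over the torus, and positivity along the path is a one-line identity.
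\item Fixed points are excluded in \cite{FHY2} by a second appeal to \cite{Li}, the Atiyah--Hirzebruch theorem \cite{AH} and the Poincar\'e--Hopf theorem. Here we apply Stokes' theorem on the two sides of a level set of $|v|^2$.
\end{enumerate}

The proof uses only de Rham theory and first facts about Lie group actions and Riemannian metrics. The tools are classical, and we indicate their sources where they occur. As in \cite{FHY2}, our use of the word ``hypersymplectic'' differs from Hitchin's, which concerns metrics of split signature.

\section{The Coframe Determined by a Circle Action}

Let $\underline\omega$ be as in Theorem~\ref{main}. Write $\Phi_t$ for the action and $v$ for its generator. Choose any $S^1$-invariant Riemannian metric $g$ on $X$, and set
\[
\xi=g(v,\cdot),\qquad f=|v|^2,\qquad \alpha^i=\iota_v\omega_i .
\]
On the open set $U=\{f>0\}$ let $\theta=\xi/f$, so that $\theta(v)=1$. All of these objects are $S^1$-invariant. Contraction with a non-zero vector is injective on forms of top degree. Hence, for a 2-form $\beta$,
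\begin{equation}\label{square}
\iota_v\beta=0\quad\Longrightarrow\quad\beta\wedge\beta=0\ \text{ on }U .
\end{equation}

\begin{lemma}\label{coframe}
The forms $\alpha^i$ are closed and $\alpha^i(v)=0$. On $U$, the forms $\theta,\alpha^1,\alpha^2,\alpha^3$ are a coframe and $\iota_v\diff\theta=0$.
\end{lemma}

\begin{proof}
Cartan's formula gives $\diff\alpha^i=\cL_v\omega_i=0$ and $\iota_v\diff\theta=\cL_v\theta=0$. Also $\alpha^i(v)=\omega_i(v,v)=0$. For $a\neq0$ the form $a^i\omega_i$ is non-degenerate, so $a^i\alpha^i=\iota_v(a^i\omega_i)$ vanishes nowhere on $U$. Thus the $\alpha^i$ are a basis for the annihilator of $v$, and $\theta(v)=1$.
\end{proof}

We shall apply the next lemma twice, first to $X/S^1$ and then to $X$. It is familiar from the Arnold--Liouville theorem \cite[\S49]{Ar}. For a form $\eta$ on a torus $\R^n/\Gamma$, let $\bar\eta$ be the constant form obtained by replacing each coefficient of $\eta$ with its mean value.

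\begin{lemma}\label{torus}
Let $M$ be a compact connected $n$-manifold without boundary which has a coframe of closed 1-forms. Then $M$ is diffeomorphic to a torus $\R^n/\Gamma$, in such a way that the coframe becomes $\diff x^1,\dots,\diff x^n$. Every closed form $\eta$ on this torus is cohomologous to $\bar\eta$.
\end{lemma}

\begin{proof}
Let $\gamma^k$ be the coframe and $e_k$ the dual frame. The $e_k$ commute, because $\gamma^k([e_i,e_j])=-\diff\gamma^k(e_i,e_j)=0$. Their flows define an action of $\R^n$ with open orbits, which is therefore transitive. So $M=\R^n/\Gamma$ with $\Gamma$ discrete and $e_k=\partial/\partial x^k$, and $\Gamma$ is a lattice since $M$ is compact. The form $\bar\eta$ is the average of the translates of $\eta$. Translations are homotopic to the identity, so $\bar\eta$ and $\eta$ have the same periods.
\end{proof}

\section{Linear interpolation to the average}

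In \S\ref{s:torus} and \S\ref{s:path} we assume that the action is free, so that $U=X$. In \S\ref{s:free} we show that this always holds.

\subsection{Identifying the manifold}\label{s:torus}

\begin{theorem}\label{T4}
If the action is free, then $X$ is diffeomorphic to a torus $\R^4/\Gamma$, with linear coordinates $x^0,\dots,x^3$ in which $v=\partial/\partial x^0$ and $\alpha^i=\diff x^i$.
\end{theorem}

\begin{proof}
The quotient $Y=X/S^1$ is a compact connected 3-manifold. We identify forms on $Y$ with invariant forms on $X$ that are killed by $\iota_v$. By Lemma~\ref{coframe}, the $\alpha^i$ are a closed coframe on $Y$, so Lemma~\ref{torus} makes $Y$ a torus. The forms
\[
\beta_i=\omega_i-\theta\wedge\alpha^i,\qquad
F=\diff\theta=F_1\,\alpha^2\wedge\alpha^3+F_2\,\alpha^3\wedge\alpha^1+F_3\,\alpha^1\wedge\alpha^2
\]
are invariant and killed by $\iota_v$, so they too are forms on $Y$. Since $\omega_i$ and $\alpha^i$ are closed,
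\[
\diff\beta_i=-F\wedge\alpha^i=-F_i\,\alpha^1\wedge\alpha^2\wedge\alpha^3 .
\]
By Stokes' theorem on $Y$, each $F_i$ has mean zero. Thus $\bar F=0$, and Lemma~\ref{torus} gives $F=\diff\lambda$ for a 1-form $\lambda$ on $Y$.

The 1-form $\alpha^0=\theta-\lambda$ on $X$ is closed and has $\alpha^0(v)=1$. Therefore $\alpha^0,\dots,\alpha^3$ is a closed coframe on $X$, and $v$ is the first vector of the dual frame. Now apply Lemma~\ref{torus} to $X$.
\end{proof}

\begin{remark}
For a single invariant symplectic form $\omega$, the relation $[F]\cup[\iota_v\omega]=0$ on $Y$ is well known; see \cite{FGM,HW}. The point here is that the three classes $[\iota_v\omega_i]$ span $H^1(Y;\R)$.
\end{remark}

\subsection{The path to a hyperk\"ahler triple}\label{s:path}

Identify $X$ with $\R^4/\Gamma$ as in Theorem~\ref{T4}, and put $\omega_i'=\bar\omega_i$.

\begin{proposition}\label{path}
The triple $\underline\omega'$ is hyperk\"ahler, $[\omega_i']=[\omega_i]$, and $(1-s)\underline\omega+s\underline\omega'$ is hypersymplectic for all $s\in[0,1]$.
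\end{proposition}

\begin{proof}
The classes agree by Lemma~\ref{torus}. So the constant 4-form $\bar\omega_i\wedge\bar\omega_j$ has integral $2\delta_{ij}$, which means that
\[
\bar\omega_i\wedge\bar\omega_j=2\delta_{ij}\,\mu
\]
for the constant positive volume form $\mu$ of total volume 1. Thus $\underline\omega'$ is a (flat) hyperk\"ahler triple.

Let $\eta=a^i\omega_i$ with $a\neq0$. Both $\eta^2$ and $\bar\eta^2=2|a|^2\mu$ are positive. Since $v$ and $\iota_v\eta=a^i\diff x^i$ have constant coefficients, $\iota_v\bar\eta=\overline{\iota_v\eta}=\iota_v\eta$. By \eqref{square}, $(\eta-\bar\eta)^2=0$. Hence
\[
\big((1-s)\eta+s\bar\eta\big)^2=(1-s)\eta^2+s\bar\eta^2-s(1-s)(\eta-\bar\eta)^2=(1-s)\eta^2+s\bar\eta^2>0 .\qedhere
\]
\end{proof}

\begin{remark}
The last identity says that the positively oriented symplectic forms with a given contraction $\iota_v\omega$ form a convex set. Compare \cite{HW}, where invariant symplectic forms are studied through the map $\omega\mapsto\iota_v\omega$.
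\end{remark}

\subsection{From effective actions to free actions}\label{s:free}

We now assume only that the action is effective. Recall that an isometry of a connected Riemannian manifold is determined by its value and derivative at one point. Consequently,
\begin{equation}\label{rigid}
\text{if $\Phi_t(p)=p$ and $\diff\Phi_t|_p=\mathrm{id}$, then $t$ is the identity of $S^1$.}
\end{equation}

\begin{lemma}\label{sign}
At every zero of $v$ we have $\diff\xi\wedge\diff\xi<0$.
\end{lemma}

\begin{proof}
Let $v(p)=0$ and $A=\nabla v|_p\in\so(T_pX)$. Then $\diff\Phi_t|_p=\exp(tA)$ and $\diff\xi|_p=2g(A\,\cdot,\cdot)$. By \eqref{rigid}, $A\neq0$.

A non-zero combination of the $\omega_i$ has positive square, so it is not anti-self-dual at $p$. The self-dual parts of the $\omega_i$ are therefore a basis of $\Lambda^+_p$. They are invariant, so $A$ acts trivially on $\Lambda^+_p$. Under the identification $\so(T_pX)=\Lambda^+_p\oplus\Lambda^-_p\cong\so(3)\oplus\so(3)$, the action of $A$ on 2-forms is the Lie bracket. As $\so(3)$ has trivial centre, $A\in\Lambda^-_p$. So $\diff\xi|_p$ is a non-zero anti-self-dual form, and its square is negative.
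\end{proof}

\begin{proposition}\label{free}
The action is free.
\end{proposition}

\begin{proof}
By Lemma~\ref{sign}, $f$ is positive on the compact set where $\diff\xi\wedge\diff\xi\geq0$. Using Sard's theorem, choose a regular value $\varepsilon>0$ of $f$ so small that $\diff\xi\wedge\diff\xi<0$ on $\{f\leq\varepsilon\}$. On $U$ we have $\xi\wedge\diff\xi=f^2\,\theta\wedge\diff\theta$, and $\diff\theta\wedge\diff\theta=0$ by Lemma~\ref{coframe} and \eqref{square}. Orient $\{f=\varepsilon\}$ as the boundary of $\{f\le\varepsilon\}$. Stokes' theorem, applied on each side of this hypersurface, gives
\begin{equation}\label{stokes}
\int_{f\leq\varepsilon}\diff\xi\wedge\diff\xi
=\varepsilon^2\int_{f=\varepsilon}\theta\wedge\diff\theta
=-\varepsilon^2\int_{f\geq\varepsilon}\diff\theta\wedge\diff\theta=0 .
\end{equation}
The first integrand is strictly negative, so the open set $\{f<\varepsilon\}$ is empty. Thus $U=X$.

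It remains to exclude finite stabilizers. If $\Phi_t(p)=p$, then $\diff\Phi_t|_p$ preserves the coframe $\theta,\alpha^1,\alpha^2,\alpha^3$, and so is the identity. By \eqref{rigid}, $t$ is the identity.
\end{proof}

\begin{remark}
The computation \eqref{stokes} is the simplest instance of Bott's residue argument \cite{Bott}. Lemma~\ref{sign} says that all the residues have one sign. A related result of McDuff \cite{McD}, which we do not need, is that a symplectic circle action with a fixed point on a compact connected 4-manifold is Hamiltonian.
\end{remark}

By Proposition~\ref{free}, the hypothesis of \S\ref{s:torus} and \S\ref{s:path} is always satisfied. Theorem~\ref{T4} and Proposition~\ref{path} therefore prove Theorem~\ref{main}.

\end{document}
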